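\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{definition}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{rk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\sB}{\mathsf{B}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\IS}{\mathrm{IS}}
\newcommand{\SP}{\mathrm{SP}}
\newcommand{\seed}[1]{\langle #1\rangle}

\title{The Asymptotic Shape of Contact Processes with Sterility or Immunity in Every Dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove an asymptotic shape theorem on $\Z^d$, for every $d$, for the contact process with inherited sterility and for the Spont process, at all parameters for which they survive. We prove the same for the SIRS epidemic with sufficiently short immunity. The inherited sterility and SIRS processes are not attractive, and a limiting speed was known for them only in dimension one. For inherited sterility we also show that there is a single survival threshold, at which the process dies out, and that the shape increases with both parameters. In contrast, the shape of the Spont process is not monotone in the birth rate. The proof writes the empty state as a mixture of two hidden states. This produces an attractive system whose occupied set has exactly the same law, and we prove a shape theorem throughout the survival phase of such systems without assuming additivity.
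\end{abstract}

\section{Introduction}\label{sec:intro}

\paragraph{}The \textbf{contact process} of Harris~\cite{Har74} describes a population on $\Z^d$ in which each individual dies at rate $1$ and places a child on each empty neighbouring site at rate $\lambda$. Two classical facts about it guide this work. First, there is $\lambda_c=\lambda_c(d)\in(0,\infty)$ such that a finite population can survive if and only if $\lambda>\lambda_c$. Second, on survival, the set of sites visited by time $t$, divided by $t$, converges to a deterministic convex body \cite{DG82,BG90}.

Both proofs rest on attractivity: extra individuals never harm the population. One may therefore discard all individuals but one and start afresh, which makes hitting times almost subadditive. The shape theorem has been extended to static random environments~\cite{GM12}, to the contact process with aging~\cite{Des14}, to additive growth models~\cite{DS}, and to dynamic environments~\cite{RS25}. The last work allows some non-monotone rates, but its environment evolves independently of the population.

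We consider three models in which the obstacles do depend on the population. Each site is \textbf{occupied} (state $1$), \textbf{empty} ($0$) or \textbf{blocked} ($-1$), and no birth can take place on a blocked site.
\begin{itemize}
\item \textbf{Inherited sterility (IS):} a newborn is fertile with probability $p$. Otherwise it is sterile, and blocks its site until it dies.
\item \textbf{Spont:} empty sites become blocked spontaneously.
\item \textbf{SIRS:} an infected site that recovers is immune, hence blocked, for an exponential time.
\end{itemize}
The first two were introduced by Velasco~\cite{Vel24} in connection with pest control; Spont is related to the bacteria model of~\cite{GM14}. The third goes back to Durrett and Neuhauser~\cite{DN91}; see also~\cite{BGS98}. In IS and SIRS more occupied sites create more obstacles, so these processes are not attractive. Spont is attractive but not additive.

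In dimension one there are ways around this. Alvarenga and Deshayes~\cite{AD25} proved a law of large numbers and a central limit theorem for the rightmost particle of IS and Spont, for parameters at which Spont survives. Mountford, Santos, Terra and Vares~\cite{MSTV26} did the same for SIRS with short immunity. Birkner, Callegaro and \v{C}ern\'y~\cite{BCC26} obtained a speed for a class of non-monotone systems in discrete time. These arguments use the fact that a one-dimensional front is a single point. For $d\ge2$, shape theorems are known for epidemics with permanent immunity~\cite{CD88} and for an infection carried by random walks~\cite{KS08}, but to our knowledge none was known for the three models above. For IS and Spont the problem is raised in~\cite{AD25} and~\cite{DS}. The authors of~\cite{AD25} also ask whether linear growth holds in the whole survival phase of IS, how the speeds compare, and whether they are monotone in the parameters. Even the existence of a single survival threshold for IS is left open in~\cite{Vel24}.

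We prove the shape theorem in every dimension and in the whole survival phase, for both IS and Spont (Theorems~\ref{thm:IS} and~\ref{thm:SP}), and for SIRS in an explicit range of parameters (Theorem~\ref{thm:SIRS}). We show that IS has a single threshold and that its shape is monotone in both parameters (Theorem~\ref{thm:param}). Spont, on the other hand, can be slowed down by an arbitrarily large factor by raising its birth rate, and it can be arbitrarily slower than IS (Theorem~\ref{thm:SP}).

The main idea is that a site sees only which of its neighbours are occupied. We are therefore free to change the description of the unoccupied states. If the empty state is treated as a mixture of a receptive and a non-receptive hidden state, in the right proportions, the system becomes attractive and the law of the occupied set does not change. All the shape theorems then follow from one result about systems with this property (Theorem~\ref{thm:general}). It is not a theorem about all non-attractive systems; its limits are discussed in Section~\ref{sec:open}.

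The change of states is an intertwining in the sense of Rogers and Pitman~\cite{RP81}, in the same spirit as the thinning relations of Sudbury and Lloyd~\cite{SL97}. For IS it leads to the process studied by Remenik~\cite{Rem08}, who proved block conditions, extinction at criticality and complete convergence for it. The attractive systems we need fall outside the frameworks of~\cite{DS} and~\cite{RS25}, so we give a full proof for them. It follows the block construction of Bezuidenhout and Grimmett~\cite{BG90,Lig99}, the restart method of~\cite{DG82}, the essential hitting times of Garet and Marchand~\cite{GM12}, and the second moment argument of Kesten and Hammersley~\cite{Ham74}. Where those proofs use infection paths, we use only the finite speed of propagation.

Section~\ref{sec:models} contains the definitions and results. In Section~\ref{sec:hidden} we build the attractive systems and formulate a block condition. Section~\ref{sec:estimates} verifies this condition and derives growth estimates from it. Section~\ref{sec:renewal} introduces the renewal times, and the theorems are proved in Section~\ref{sec:proofs}.

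\section{Models and main results}\label{sec:models}

\subsection{Notation about configurations}

\paragraph{}We write $|x|$ for the sup norm, $|x|_1$ for the $\ell^1$ norm, and $B_r=\{x\in\Z^d:|x|\le r\}$. The letters $c,C$ denote positive constants that may change from line to line.

A \textbf{local system} consists of a finite set $\Sigma$ with a distinguished state $1$, and Markov generators $Q_0,\dots,Q_{2d}$ on $\Sigma$ such that $Q_0(a,1)=0$ for $a\ne1$. In the associated process on $\Sigma^{\Z^d}$, a site with exactly $n$ nearest neighbours in state $1$ jumps from $a$ to $a'$ at rate $Q_n(a,a')$.

For a configuration $\eta$ let $A(\eta)=\{x:\eta(x)=1\}$. Let $\cC$ be the set of $\eta$ for which $A(\eta)$ is finite and non-empty; the other sites may be in arbitrary states. For a process $(\eta_t)$ we put
\[
A_t=A(\eta_t),\qquad H_t=\bigcup_{s\le t}A_s,\qquad \tau=\inf\{t:A_t=\emptyset\}.
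\]
The system \textbf{survives} if $\PP_\eta(\tau=\infty)>0$ for some $\eta\in\cC$.

\begin{definition}\label{def:shape}
A local system has \textbf{asymptotic shape} $U$ if $U$ is the unit ball of a norm on $\R^d$ and the following holds for every $\eta\in\cC$. We have $\PP_\eta(\tau=\infty)>0$, and almost surely on $\{\tau=\infty\}$, for every $\epsilon\in(0,1)$ and all large $t$,
\[
(1-\epsilon)tU\cap\Z^d\ \subset\ H_t\ \subset\ (1+\epsilon)tU,
\]
and every site of $(1-\epsilon)tU$ is within distance $\sqrt t$ of $A_t$.
\end{definition}
In particular, both $H_t/t$ and $A_t/t$ converge to $U$ in Hausdorff distance.

\subsection{IS dynamics}

\paragraph{}Let $\lambda>0$ and $p\in(0,1]$. At a site with $n$ occupied neighbours the rates are
\[
0\xrightarrow{\ \lambda pn\ }1,\qquad 0\xrightarrow{\ \lambda(1-p)n\ }-1,\qquad 1,-1\xrightarrow{\ 1\ }0 .
\]

\begin{thm}[Shape for IS]\label{thm:IS}
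Let $d\ge1$. For every $(\lambda,p)$ at which the IS process survives, it has an asymptotic shape $U_\IS(\lambda,p)$.
\end{thm}

\begin{thm}[Dependence on the parameters for IS]\label{thm:param}
Let $d\ge1$, $\lambda\le\lambda'$ and $p\le p'$.
\begin{enumerate}
\item The occupied sets of the processes with parameters $(\lambda,p)$ and $(\lambda',p')$, started from the same $\eta\in\cC$, can be coupled so that $A_t\subset A'_t$ for all $t$.
\item The set of parameters at which IS survives is open in $(0,\infty)\times(0,1]$. For $\lambda>\lambda_c$ there is $p_c(\lambda)<1$ such that IS survives if and only if $p>p_c(\lambda)$.
\item If IS survives at $(\lambda,p)$, then $U_\IS(\lambda,p)\subset U_\IS(\lambda',p')$. If moreover $p<p'$, then $\omega U_\IS(\lambda,p)\subset U_\IS(\lambda',p')$ for some $\omega>1$.
\end{enumerate}
\end{thm}
The first item is compatible with the absence of monotone couplings proved in~\cite{Vel24}, which concerns the full three-state configurations.

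\subsection{Spont dynamics}

\paragraph{}With the same parameters, the rates are
\[
0\xrightarrow{\ \lambda pn\ }1,\qquad 0\xrightarrow{\ 2d\lambda(1-p)\ }-1,\qquad 1,-1\xrightarrow{\ 1\ }0 .
\]

\begin{thm}[Shape for Spont]\label{thm:SP}
Let $d\ge1$.
\begin{enumerate}
\item For every $(\lambda,p)$ at which the Spont process survives, it has an asymptotic shape $U_\SP(\lambda,p)$. This shape is non-decreasing in $p$ and is contained in $U_\IS(\lambda,p)$.
\item For every $V>1$ there are $p<1$ and $\lambda_1<\lambda_2$ such that Spont survives at both $(\lambda_1,p)$ and $(\lambda_2,p)$, and
\[
V\,U_\SP(\lambda_2,p)\ \subset\ U_\SP(\lambda_1,p)\ \subset\ U_\IS(\lambda_2,p).
\]
\end{enumerate}
\end{thm}

\subsection{SIRS dynamics}

\paragraph{}For $\lambda,\gamma>0$ the rates are $0\xrightarrow{\ \lambda n\ }1\xrightarrow{\ 1\ }-1\xrightarrow{\ \gamma\ }0$.

\begin{thm}[Shape for SIRS]\label{thm:SIRS}
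Let $d\ge1$ and $\sqrt\gamma\ge1+\sqrt{2d\lambda}$. If the SIRS process survives, then it has an asymptotic shape.
\end{thm}
The hypotheses hold in every dimension when $\lambda>\lambda_c(1)$ and $\gamma$ is large; see Remark~\ref{rk:examples}.

\subsection{Attractivity and hidden attractivity}

\paragraph{}For generators $Q,Q'$ on a totally ordered finite set, write $Q\preceq Q'$ if
\[
\sum_{k\ge j}Q(a,k)\le\sum_{k\ge j}Q'(a',k)\qquad\text{whenever $a\le a'$, and either $j\le a$ or $j>a'$.}
\]
This is the usual condition for two chains to admit an order-preserving coupling.

\begin{definition}
A local system is \textbf{attractive} if $\Sigma$ is totally ordered with maximum $1$ and
\begin{itemize}
\item[(H1)] $Q_n\preceq Q_{n'}$ whenever $n\le n'$;
\item[(H2)] $Q_{2d}(1,1)<0$, and each $a\ne1$ has $Q_1(a,a')>0$ for some $a'>a$;
\item[(H3)] the restriction of $Q_0$ to $\Sigma\setminus\{1\}$ has a unique stationary distribution.
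\end{itemize}
\end{definition}
Only (H1) expresses monotonicity. The other two are non-degeneracy conditions, which we include in the word for brevity.

\begin{definition}
A local system $(\hat\Sigma,\hat Q)$ is a \textbf{version} of $(\Sigma,Q)$ if there is a stochastic matrix $\Lambda$, indexed by $\Sigma\times\hat\Sigma$, such that
\begin{equation}\label{eq:inter}
\Lambda(1,1)=1,\qquad \Lambda(a,1)=0\ \ (a\ne1),\qquad Q_n\Lambda=\Lambda\hat Q_n\ \ (0\le n\le2d).
\end{equation}
A system with an attractive version is called \textbf{hidden attractive}.
\end{definition}

\begin{thm}[Shape for hidden attractive systems]\label{thm:general}
Every hidden attractive local system on $\Z^d$ that survives has an asymptotic shape. Moreover, $\PP_\eta(t<\tau<\infty)\le Ce^{-ct}$ uniformly in $\eta\in\cC$.
\end{thm}

\subsection{Graphical construction}

\paragraph{}Order $\Sigma$ with $1$ on top, arbitrarily if the system is not attractive, and let $\bot$ be the lowest state. Fix $R\ge1$ at least twice every $|Q_n(a,a)|$. For $u\in(0,1)$ let $F_n(a,u)$ be the $u$-quantile of the probability vector $(I+Q_n/R)(a,\cdot)$.

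Each site carries two independent Poisson processes of rate $R$, its \textbf{up marks} and \textbf{down marks}, and each mark has an independent uniform label $u$. Consider a site in state $a$ with $n$ occupied neighbours. At an up mark it moves to $\max\{a,F_n(a,u)\}$, and at a down mark to $\min\{a,F_n(a,u)\}$. This gives the required rates.

A \textbf{chain} of length $k$ is a nearest-neighbour path $x_0,\dots,x_k$ together with marks at $x_1,\dots,x_k$ at increasing times. Put $M_0=4e^2dR$.

\begin{lem}\label{lem:local}
For $k\ge M_0s$, the probability that a chain of length $k$ starts at a given site within a given time interval of length $s$ is at most $e^{-k}$. The same holds for chains ending at a given site.
\end{lem}
\begin{proof}
The expected number of such chains is at most $(4dRs)^k/k!\le(4edRs/k)^k$.
\end{proof}

One site can influence another only along a chain. Hence the process is well defined, as the limit of the processes in finite boxes. Similarly, a site can become occupied only at the end of a chain issued from an occupied site. If $A_0\subset B_\rho$, a union bound over $B_\rho$ gives
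\begin{equation}\label{eq:aml}
\PP\big(H_s\not\subset B_{2M_0(\rho+s)}\big)\le Ce^{-s},
\end{equation}
with $C$ independent of $\rho$.

\begin{lem}\label{lem:mono}
Suppose that two local systems on the same ordered set satisfy $Q_n\preceq Q'_{n'}$ whenever $n\le n'$. If they are built from the same marks, then $\zeta_0\le\zeta'_0$ implies $\zeta_t\le\zeta'_t$ for all $t$.
\end{lem}
\begin{proof}
Let $a\le a'$ and $n\le n'$. We claim that $(I+Q_n/R)(a,\cdot)$ gives no more mass to $\{k\ge j\}$ than $(I+Q'_{n'}/R)(a',\cdot)$ does. For $j\le a$ or $j>a'$ this is the hypothesis. For $a<j\le a'$ the first mass is at most $1/2$ and the second at least $1/2$. Thus $F_n(a,u)\le F'_{n'}(a',u)$, and every mark preserves the order.
\end{proof}

For an attractive system it follows that adding an up mark raises the whole trajectory and adding a down mark lowers it. By the Harris--FKG inequality for Poisson processes \cite[Theorem~20.4]{LP17}, events that are decreasing in the trajectory are \textbf{positively correlated}.

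The process \textbf{restricted to} $D\subset\Z^d$ is obtained by holding all sites outside $D$ in state $\bot$. For an attractive system it increases with $D$. We write $\seed D$ for the configuration equal to $1$ on $D$ and to $\bot$ elsewhere, and $\seed x$ for $\seed{\{x\}}$. If $D\subset A_t$, then the process started from $\seed D$ at time $t$ stays below the original one. We use this fact constantly.

\section{Attractive versions and the block condition}\label{sec:hidden}

\subsection{Attractive versions}

\begin{lem}\label{lem:inter}
Assume \eqref{eq:inter}. Start the first system from $\eta\in\cC$, and the second from independent states with laws $\Lambda(\eta(x),\cdot)$, $x\in\Z^d$. Then $(A_t)_{t\ge0}$ has the same law in the two systems.
\end{lem}
\begin{proof}
Restrict both systems to a finite box. Let $\mathcal L,\hat{\mathcal L}$ be their generators, and let $\mathbf\Lambda$ be the tensor product of copies of $\Lambda$ over the box. Since $\mathbf\Lambda$ preserves the occupied set, it commutes with multiplication by any function of that set.

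Now $\mathcal L$ is a sum over $x$ and $n$ of $Q_n$ acting on the coordinate $x$, multiplied by the indicator that $x$ has $n$ occupied neighbours. Hence $\mathcal L\mathbf\Lambda=\mathbf\Lambda\hat{\mathcal L}$. For functions $\phi_1,\dots,\phi_k$ of the occupied set we get
\[
e^{t_1\mathcal L}\phi_1\cdots e^{t_k\mathcal L}\phi_k\mathbf 1=\mathbf\Lambda\, e^{t_1\hat{\mathcal L}}\phi_1\cdots e^{t_k\hat{\mathcal L}}\phi_k\mathbf 1 .
\]
This identifies the finite-dimensional distributions. Lemma~\ref{lem:local} lets the box increase to $\Z^d$.
\end{proof}

Our versions live on $\sB<\sO<1$, where $\sB$ stands for barred and $\sO$ for open, and they have no jump from $\sB$ to $1$. For two such generators, $Q\preceq Q'$ reads
\begin{equation}\label{eq:order3}
\begin{gathered}
Q(\sB,\sO)\le Q'(\sB,\sO),\qquad Q(\sO,1)\le Q'(\sO,1),\qquad |Q(1,1)|\ge|Q'(1,1)|,\\
Q(a,\sB)\ge Q'(a',\sB)\quad\text{for }\sO\le a\le a'.
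\end{gathered}
\end{equation}

\begin{lem}\label{lem:three}
Consider a local system on $\{-1,0,1\}$ whose only transitions are
\[
0\xrightarrow{f(n)}1,\qquad 0\xrightarrow{g(n)}-1,\qquad -1\xrightarrow{\ \gamma\ }0,\qquad 1\xrightarrow{\ \nu_0\ }0,\qquad 1\xrightarrow{\ \nu_1\ }-1 .
\]
Let $\kappa\in[0,1)$ be such that $h(n):=g(n)+\kappa\gamma-\frac{\kappa}{1-\kappa}f(n)\ge0$ for all $n$. Then
\[
\sO\xrightarrow{f(n)/(1-\kappa)}1,\qquad \sO\xrightarrow{h(n)}\sB,\qquad \sB\xrightarrow{(1-\kappa)\gamma}\sO,\qquad 1\xrightarrow{(1-\kappa)\nu_0}\sO,\qquad 1\xrightarrow{\nu_1+\kappa\nu_0}\sB
\]
is a version, with $\Lambda(-1,\sB)=1$, $\Lambda(0,\sB)=\kappa$ and $\Lambda(0,\sO)=1-\kappa$. It is attractive provided that $\gamma$, $\nu_0+\nu_1$ and $f(1)$ are positive, $f$ is non-decreasing, $h$ is non-increasing, and $h(2d)\ge\nu_1+\kappa\nu_0$.
\end{lem}
\begin{proof}
Rows $1$ and $-1$ of the identity $Q_n\Lambda=\Lambda\hat Q_n$ are immediate. In row $0$, both sides equal $f(n)$ in column $1$. In column $\sB$ the left side is $g(n)-\kappa(f(n)+g(n))$ and the right side is $(1-\kappa)h(n)-\kappa(1-\kappa)\gamma$, and these agree. So do the entries in column $\sO$, since rows sum to zero. Condition (H1) follows from \eqref{eq:order3}, and (H2) and (H3) are clear.
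\end{proof}

For our models this gives the following versions.
\begin{equation}\label{eq:table}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|c|ccccc}
 &\kappa&\sO\to1&\sO\to\sB&\sB\to\sO&1\to\sO&1\to\sB\\ \hline
\text{IS}&1-p&\lambda n&1-p&p&p&1-p\\
\text{Spont}&0&\lambda pn&2d\lambda(1-p)&1&1&0\\
\text{Spont}&1-p&\lambda n&(1-p)(1+\lambda(2d-n))&p&p&1-p\\
\text{SIRS}&1/\sqrt\gamma&\frac{\lambda n\sqrt\gamma}{\sqrt\gamma-1}&\sqrt\gamma-\frac{\lambda n}{\sqrt\gamma-1}&\gamma-\sqrt\gamma&0&1
\end{array}
\end{equation}
The first three are attractive for all parameters. The last is attractive when $\gamma>1$ and $2d\lambda\le(\sqrt\gamma-1)^2$, which is the hypothesis of Theorem~\ref{thm:SIRS}.

\begin{rk}\label{rk:examples}
For IS, the version amounts to deciding, as soon as a site is vacated, whether its next occupant will be fertile. For $p<1$ it is the process of~\cite{Rem08} with parameters $\beta=2d\lambda/p$, $\alpha=(1-p)/p$ and $\delta=p/(1-p)$, run at speed $p$. Remenik's complete convergence theorem therefore applies to the set of fertile sites.

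For SIRS, restricting the attractive version to a coordinate axis gives a version of SIRS on $\Z$. The latter survives when $\lambda>\lambda_c(1)$ and $\gamma$ is large \cite[Theorem~1.2]{MSTV26}. Hence so does SIRS on $\Z^d$.
\end{rk}

\subsection{Two elementary lemmas}

\paragraph{}From here to the end of Section~\ref{sec:general} we work with an attractive system.

\begin{lem}\label{lem:energy}
For each $r$, the process started from $\seed0$ and restricted to $B_r$ equals $\seed{B_r}$ at time $1$ with some probability $\beta(r)>0$. There is $c>0$ such that $\PP_\zeta(\tau\le1)\ge c^{|A(\zeta)|}$ for all $\zeta\in\cC$.
\end{lem}
\begin{proof}
By (H1) and (H2), an unoccupied site with an occupied neighbour can always jump upwards. So the restricted chain can reach $\seed{B_r}$. For the second claim, ask that during $[0,1]$ there be no up mark on $A(\zeta)$ or its neighbours, and that each site of $A(\zeta)$ have a down mark with $F_{2d}(1,u)\ne1$.
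\end{proof}

The next lemma says that the initial states of distant sites are forgotten before the population arrives. Arguments of this kind appear in~\cite{SW08,AD25}.

\begin{lem}\label{lem:back}
For $\zeta\in\cC$, let $\zeta^{(\rho)}$ equal $\zeta$ on $B_\rho$ and $\bot$ elsewhere. Almost surely, for all large $\rho$, the processes started from $\zeta$ and from $\zeta^{(\rho)}$ have the same occupied set at all times. Consequently, if the system survives, then $\vartheta:=\PP_{\seed0}(\tau=\infty)>0$.
\end{lem}
\begin{proof}
Use the marks at $y$, with $n=0$, to run two copies of the chain $Q_0$, from the lowest and from the highest state of $\Sigma\setminus\{1\}$. They stay ordered, and by (H3) their laws converge exponentially fast to the same limit. Their meeting time thus has an exponential tail.

By Lemma~\ref{lem:local} and Borel--Cantelli, two things hold for all but finitely many $y$. The two copies meet before time $|y|/(2M_0)$, and no chain from $A(\zeta)$ comes within distance $1$ of $y$ by that time. Let $B_\rho$ contain $A(\zeta)$ and the exceptional sites.

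Suppose there is a first time at which the two occupied sets differ. Up to that time every site sees the same number of occupied neighbours in both processes. The sites of $B_\rho$ therefore keep equal states. A site $y\notin B_\rho$ is unoccupied in both processes until time $|y|/(2M_0)$. It is squeezed between the two copies, so its states are equal by then, and they remain equal. This is a contradiction.

If $\zeta$ survives with positive probability, then so do $\zeta^{(\rho)}$ and $\seed{B_\rho}$ for some $\rho$. Lemma~\ref{lem:energy} then gives $\vartheta>0$.
\end{proof}

\subsection{The block condition}

\paragraph{}For a set $\cG$ of configurations, let $\cG_x$ be its translate by $x$.

\begin{definition}
The system satisfies the \textbf{block condition with error $\epsilon$} if there are an integer $L\ge1$, a time $S>0$ and a non-empty increasing set $\cG$ of configurations such that:
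\begin{itemize}
\item membership of $\cG$ depends only on the sites of $B_{4L}$, and requires one of them to be occupied;
\item for every $\zeta\in\cG$ and every unit vector $e\in\Z^d$, the process started from $\zeta$ and restricted to $B_{5L}$ lies in $\cG_{Le}$ at time $S$ with probability greater than $1-\epsilon$.
\end{itemize}
\end{definition}
This is a finite list of strict inequalities for a finite Markov chain, so it persists under small changes of the rates.

\begin{prop}\label{prop:block}
An attractive system that survives satisfies the block condition with any error $\epsilon>0$.
\end{prop}

\begin{prop}\label{prop:growth}
There is $\epsilon_0=\epsilon_0(d)>0$ with the following property. An attractive system satisfying the block condition with error $\epsilon_0$ survives, and there are $c,C>0$ and $M\ge1$ such that, for all $\rho\ge0$, all $\zeta$ with $A(\zeta)\subset B_\rho$, all $x\in\Z^d$ and all $s\ge1$,
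\begin{align}
\PP_\zeta(s<\tau<\infty)&\le Ce^{-cs},\label{eq:E1}\\
\PP_\zeta\big(\tau=\infty,\ x\notin A_u\text{ for all }u\in[t,t+s]\big)&\le Ce^{-c\sqrt s}\qquad\text{if }t\ge M(|x|+\rho+s).\label{eq:E2}
\end{align}
The same constants, and a common positive lower bound on $\vartheta$, serve for all attractive systems on $\Sigma$ with sufficiently close rates.
\end{prop}

Both propositions are proved in the next section.

\section{Estimates on the block condition}\label{sec:estimates}

\subsection{Proof of Proposition~\ref{prop:block}}

\paragraph{}Fix $\epsilon\in(0,1)$ and put $\delta=(\epsilon/2)^{d2^d}$. We will obtain the block condition with error at most $5\sqrt\epsilon$.

The marks are ergodic under spatial shifts and $\vartheta>0$. So almost surely some $\seed x$ gives rise to a surviving process, and we can fix $n$ with $\PP_{\seed{B_n}}(\tau<\infty)<\delta^2$. We say that there is a \textbf{seed} at $(x,t)$ if $x+B_n\subset A_t$. Choose $m$ with $(1-\beta(n))^m\le\epsilon/2$, and set
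\[
K'=3(4n+1)^dm,\qquad K=d2^dK'.
\]

\paragraph{Step 1: many occupied points on the top and on the sides of a box.}
Start from $\seed{B_n}$. For $L\ge n$ and $b>0$, consider the process restricted to $B_L$. Let $X(L,b)$ be its number of occupied sites at time $b$. Let $Y(L,b)$ be the number of pairs $(x,k)$, with $|x|=L$ and $k\in\{0,1,\dots\}$, such that it occupies $x$ at some time of $[k,k+1]\cap[0,b]$. We claim that $L$ and $b$ can be chosen so that
\begin{equation}\label{eq:many}
\PP(X\le K)\le\delta\qquad\text{and}\qquad\PP(Y\le K)\le\delta .
\end{equation}

By Lemma~\ref{lem:energy} and L\'evy's zero--one law, $|A_t|\to\infty$ almost surely on survival. Thus $\PP(|A_t|\le K)<\delta$ for all large $t$. For each such $t$, \eqref{eq:aml} gives $\PP(X(L,t)\le K)<\delta$ for all large $L$. For fixed $L$ this probability is continuous in $t$, and it tends to $1$ because the restricted process dies out. Hence there are increasing sequences $L_j,b_j\to\infty$ with $\PP(X_j\le K)=\delta$, where $X_j=X(L_j,b_j)$.

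Put $Y_j=Y(L_j,b_j)$ and $G_j=\{X_j\le K,\,Y_j\le K\}$. Let $\mathcal F_j$ be generated by the marks in $B_{L_j}\times[0,b_j]$. On $G_j$, the following has conditional probability at least $e^{-dRK}$ given $\mathcal F_j$: for each pair $(x,k)$ counted by $Y_j$, no neighbour of $x$ outside the box has an up mark in $[k,k+1]\cap[0,b_j]$. In that case the unrestricted process occupies no site outside the box up to time $b_j$, so it has the same occupied set as the restricted one.

Lemma~\ref{lem:energy} now gives $\PP(\tau<\infty\mid\mathcal F_j)\ge c(K)>0$ on $G_j$. By L\'evy's law, only finitely many $G_j$ occur on survival. Using positive correlations,
\[
\limsup_j\ \delta\,\PP(Y_j\le K)\le\limsup_j\PP(G_j)\le\PP(\tau<\infty)<\delta^2 .
\]
So \eqref{eq:many} holds for large $j$. We fix such $L$ and $b$, and put $b'=b+1$.

\paragraph{Step 2: choosing a direction.}
Let $D_{\rm top}=[0,L]^d$ and $D_{\rm side}=\{L\}\times[0,L]^{d-1}$. Let $X'$ and $Y'$ be the contributions of these sets to $X$ and $Y$. The box is covered by $2^d$ symmetric copies of $D_{\rm top}$, and its boundary by $d2^d$ copies of $D_{\rm side}$. By symmetry and positive correlations,
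\[
\PP(X'\le K')^{2^d}\le\PP(X\le K),\qquad \PP(Y'\le K')^{d2^d}\le\PP(Y\le K).
\]
Hence $\PP(X'\le K')\le\epsilon/2$ and $\PP(Y'\le K')\le\epsilon/2$.

\paragraph{Step 3: from many points to a seed.}
We show that, for the process started from $\seed{B_n}$ and restricted to $B_{2L}$, each of the following has probability at least $1-\epsilon$:
\begin{itemize}
\item[(T)] there is a seed in $D_{\rm top}\times\{b'\}$;
\item[(S)] there is a seed in $D_{\rm side}\times[1,b']$.
\end{itemize}

For (S), we select points $(x_i,t_i)$ of $D_{\rm side}\times[0,b]$ that are occupied by the process restricted to $B_L$. At each step we take the earliest such point outside the previous zones $(x_l+B_{2n})\times[t_l,t_l+1)$, breaking ties in a fixed order. A zone meets at most $3(4n+1)^d$ of the segments $\{x\}\times[k,k+1]$. So on $\{Y'>K'\}$ at least $m$ points are selected.

Trial $i$ succeeds if the process started from $\seed{x_i}$ at time $t_i$, and restricted to $x_i+B_n$, fills that box at time $t_i+1$. A success produces the required seed. The trials use disjoint space-time regions, and the $t_i$ are stopping times. Condition on all marks up to time $t_i$ and on all marks outside $x_i+B_n$. This determines the outcomes of the earlier trials, while trial $i$ succeeds with probability $\beta(n)$. So the probability that $m$ trials take place and all fail is at most $(1-\beta(n))^m\le\epsilon/2$.

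This proves (S). The same selection in $D_{\rm top}\times\{b\}$ proves (T).

\paragraph{Step 4: steering.}
Let $e$ be a unit vector, and define the windows
\[
W_0=B_L\times[0,b'],\qquad W_e=(Le+B_L)\times[2b',3b'].
\]
Start from a seed at $(x,t)\in W_0$. Use a symmetric copy of (S) that moves by $L$ in direction $e$, and by at most $L$ in every other coordinate, with the sign pointing towards $0$. The new seed lies in $(Le+B_L)\times[1,2b']$.

As long as the time is less than $2b'$, apply a copy of (T) whose signs point towards $Le$. The seed remains in $Le+B_L$, and at most two such moves are needed. All the moves take place in $Le+B_{4L}$. By the strong Markov property, the process started from $\seed{x+B_n}$ at time $t$, and restricted to $Le+B_{4L}$, has a seed in $W_e$ with probability at least $1-3\epsilon$.

\paragraph{Step 5: passing to a deterministic time.}
Let $S=2b'$. Let $\cG$ be the set of configurations from which the process restricted to $B_{4L}$ has a seed in $W_0$ with probability at least $1-\sqrt\epsilon$. This set is increasing, contains $\seed{B_n}$, and has the first property in the block condition.

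Start from $\zeta\in\cG$ and restrict to $B_{5L}$. With probability at least $1-\sqrt\epsilon$ there is a seed in $W_0$. From the first such seed, run the process $\zeta'$ of Step 4, which stays below ours. If $\zeta'_S\notin\cG_{Le}$, then, by the definition of $\cG$, the conditional probability that $\zeta'$ has no seed in $W_e$ exceeds $\sqrt\epsilon$. So $\zeta'_S\notin\cG_{Le}$ has probability at most $3\epsilon/\sqrt\epsilon$. Our process thus lies in $\cG_{Le}$ at time $S$ with probability at least $1-4\sqrt\epsilon$. \qed

\subsection{Proof of Proposition~\ref{prop:growth}}

\paragraph{Oriented percolation.}
Consider oriented bond percolation on $\{(j,m)\in\Z^2:j+m\text{ even}\}$, with bonds $(j,m)\to(j\pm1,m+1)$ and a fixed supercritical parameter $q<1$. Let $\mathcal W_m$ be the set of $j$ such that $(j,m)$ is reached from $(0,0)$. Let $\Omega_\infty$ be the event that no $\mathcal W_m$ is empty. By \cite[Sections 3, 11 and 12]{Dur84}, $\PP(\Omega_\infty)>0$, and there is $v>0$ such that
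\begin{equation}\label{eq:op}
\PP(\mathcal W_m\ne\emptyset,\ \Omega_\infty^c)\le Ce^{-cm},\qquad \PP(\mathcal W_m\ne\emptyset,\ \max\mathcal W_m\le vm)\le Ce^{-cm}.
\end{equation}
We deduce that, for $|j|\le vm$,
\begin{equation}\label{eq:visit}
\PP\big(\Omega_\infty,\ j\notin\mathcal W_i\text{ for all }i\in[m,m+k]\big)\le C(e^{-cm}+e^{-ck}).
\end{equation}

Indeed, on $\Omega_\infty$, outside an event of probability $Ce^{-cm}$, we have $\min\mathcal W_i<j<\max\mathcal W_i$ for all $i\ge m$. By planarity, $j\in\mathcal W_i$ then holds as soon as the backward cluster of $(j,i)$ is infinite. Explore the backward cluster of the highest vertex $(j,i)$ with $i\le m+k$. If it dies, start again from the highest vertex of column $j$ that has no examined bond below it, and continue in this way. The explorations are independent, and each is a time-reversed copy of $\mathcal W$. Each is infinite with positive probability, and by \eqref{eq:op} the finite ones have exponential tails. So an infinite one starts at a level $i\ge m$, except with probability $Ce^{-ck}$.

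We now choose $\epsilon_0$. By \cite{LSS97}, a $(10d+2)$-dependent family of Bernoulli variables indexed by $\Z$, with parameters at least $1-\epsilon_0$, dominates an i.i.d.\ family with parameter $q$, provided that $\epsilon_0$ is small enough.

\paragraph{One attempt.}
Fix the target $x$. Suppose that $A_\sigma\ne\emptyset$ at a stopping time $\sigma$. Let $y$ be the first point of $A_\sigma$ in some fixed order, and choose $z\in\Z^d$ with $|x-y-Lz|\le L$. Choose a nearest-neighbour path $(z_j)_{j\in\Z}$, monotone in each coordinate, with $z_0=0$ and $z_{|z|_1}=z$.

First we ask that the process started from $\seed y$ at time $\sigma$, and restricted to $y+B_{4L}$, fill that box at time $\sigma+1$. This has probability $\beta(4L)$. If it does not, the attempt fails at time $\sigma+1$. If it does, the configuration lies in $\cG_y$ at that time, and we associate level $m$ with the time $\sigma+1+mS$.

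Call the bond $(j,m)\to(j\pm1,m+1)$ \emph{faulty} if the configuration at level $m$ lies in $\cG_{y+Lz_j}$, but the process started from it and restricted to $y+Lz_j+B_{5L}$ is not in $\cG_{y+Lz_{j\pm1}}$ at level $m+1$. Given the past up to level $m$, each bond of that level is faulty with probability less than $\epsilon_0$. The boxes attached to $j$ and $j'$ are disjoint when $|j-j'|>10d$. Using one auxiliary uniform variable per level, we can therefore build, level by level, a percolation with parameter $q$ whose open bonds are not faulty. Each level is independent of the past, and is determined by its auxiliary variable and the history up to the next level.

By induction, $j\in\mathcal W_m$ implies that the configuration at level $m$ lies in $\cG_{y+Lz_j}$. The attempt fails at the first level with $\mathcal W_m=\emptyset$, and it succeeds on $\Omega_\infty$. Success implies $\tau=\infty$. In particular $\vartheta\ge\beta(4L)\PP(\Omega_\infty)>0$.

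\paragraph{Restarting.}
Make an attempt at time $0$. After each failure make a new one, unless the occupied set is empty. Let $\sigma^*$ be the starting time of the successful attempt, or the time at which we find the occupied set empty.

Given the past, the duration $D$ of an attempt always has the same law, and $\PP(D=\infty)>0$. By \eqref{eq:op}, $\EE[e^{cD};D<\infty]<1$ for small $c>0$. Summing a geometric series gives $\PP(\sigma^*>s)\le Ce^{-cs}$. Since $\tau<\infty$ implies $\tau\le\sigma^*$, this proves \eqref{eq:E1}.

For \eqref{eq:E2} we may take $s$ large. On $\{\tau=\infty\}$ some attempt succeeds. By the last bound and \eqref{eq:aml}, we may assume that $\sigma^*\le s$ and $H_s\subset B_{2M_0(\rho+s)}$. For the successful attempt, $j:=|z|_1$ is then at most $C(|x|+\rho+s)$. If $M$ is large enough, every level $m$ whose time is at least $t$ satisfies $m\ge s$ and $vm\ge j$.

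Cut $[t,t+s]$ into $\lfloor\sqrt s\rfloor$ equal intervals. Apply \eqref{eq:visit} to each interval and sum over the attempts, whose expected number is bounded. Outside an event of probability $Ce^{-c\sqrt s}$, each interval contains a time at which some site of $y+Lz+B_{4L}\subset x+B_{5L}$ is occupied.

Let $u_1$ be the first time after $t$ at which a site of $x+B_{5L}$ is occupied, and let $u_{i+1}$ be the first such time after $u_i+1$. On the event just described, at least $\lfloor\sqrt s\rfloor/2-1$ of these stopping times are at most $t+s-1$. Given the past at time $u_i$, we have $x\in A_{u_i+1}$ with probability at least $\beta(5L)$. This proves \eqref{eq:E2}.

The constants depend only on $d$, $R$, $L$, $S$ and on lower bounds for $\beta(4L)$ and $\beta(5L)$. They are therefore locally uniform in the rates. \qed

\section{Renewal times and subadditivity}\label{sec:renewal}

\paragraph{}Assume that the attractive system survives, so that \eqref{eq:E1} and \eqref{eq:E2} hold. Let $T(x)=\inf\{t:x\in A_t\}$ and $\bar\PP=\PP_{\seed0}(\,\cdot\mid\tau=\infty)$. By \eqref{eq:E2},
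\begin{equation}\label{eq:moment}
\bar\EE\,T(x)^2\le C|x|^2 .
\end{equation}

A site might be reached by a short-lived excursion far ahead of the rest of the population. The next lemma rules this out. It replaces the path arguments that are available for additive systems.

\begin{lem}\label{lem:reg}
There is $M_1\ge1$ such that the following holds for each integer $N\ge1$, with $s=N^{1/4}$, outside an event of $\bar\PP$-probability at most $Ce^{-cN^{1/8}}$. Whenever
\[
x,y\in B_N,\qquad x\in A_u,\qquad u\le N^2,\qquad u+M_1(|x-y|+s)\le t\le N^3,
\]
the site $y$ is occupied at some time of $[t,t+2s]$.
\end{lem}
\begin{proof}
Let $r=\lceil M_0(s+1)\rceil$. For $x\in B_N$ and an integer $k\in[0,N^2]$, let $\zeta^{x,k}$ be the process started at time $k$ from the configuration equal to $\zeta_k$ on $x+B_r$ and to $\bot$ elsewhere. It stays below the original process $\zeta$.

Apply Lemma~\ref{lem:local}, \eqref{eq:E1} and \eqref{eq:E2} at time $k$, and take a union bound over polynomially many events. Outside an event of the stated probability, for all such $x$ and $k$:
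\begin{itemize}
\item[(a)] no chain of length $r$ starts or ends at $x$ during $[k,k+s+1]$;
\item[(b)] if $\zeta^{x,k}$ lives for longer than $s$, then it survives;
\item[(c)] if $\zeta^{x,k}$ survives, then it occupies $y$ at some time of $[t',t'+s]$, for every $y\in B_N$ and every integer $t'$ with $k+M(|x-y|+r+s)\le t'\le N^3+1$.
\end{itemize}

Suppose that $x\in A_u$ with $u\ge s$, and take $k=\lfloor u-s\rfloor$. By (a), the process $\zeta^{x,k}$ also occupies $x$ at time $u$. By (b) it survives, and (c) with $t'=\lceil t\rceil$ gives the claim for a suitable $M_1$. If $u<s$, then $|x|<r$ by (a) at the origin, and we apply (c) to $\zeta^{0,0}=\zeta$.
\end{proof}

We now define the renewal time of a site $x$, for any initial configuration in $\cC$. Let $u_1=T(x)$. If $u_i<\infty$, let $v_i$ be the time at which the process started from $\seed x$ at time $u_i$ dies out. If $v_i<\infty$, let $u_{i+1}=\inf\{t\ge v_i:x\in A_t\}$. Set $\sigma(x)=u_I$, where $I$ is the index with $u_I<\infty=v_I$.

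\begin{lem}\label{lem:renew}
Conditionally on survival, $\sigma(x)$ is finite almost surely. The process started from $\seed x$ at time $\sigma(x)$, once recentred, has law $\bar\PP$ and is independent of $\sigma(x)$. Moreover, $\bar\EE(\sigma(x)-T(x))^2\le C|x|$ for $x\ne0$.
\end{lem}
\begin{proof}
Given the past at $u_i<\infty$, we have $v_i=\infty$ with probability $\vartheta$. Hence $\PP(u_i<\infty)\le(1-\vartheta)^{i-1}$. By \eqref{eq:E2}, a surviving process occupies $x$ at arbitrarily late times. So, up to a null set, $\{\tau=\infty\}$ is the disjoint union of the events $\{u_i<\infty=v_i\}$.

For a Borel set $E\subset[0,\infty)$ and an event $F$ of the recentred process, the strong Markov property gives
\[
\PP(u_i\in E,\ v_i=\infty,\ F)=\PP(u_i\in E)\,\vartheta\,\bar\PP(F).
\]
Summing over $i$ proves the first two assertions.

Now start from $\seed0$, take a large integer $N\ge|x|$, and put $s=N^{1/4}$. By \eqref{eq:E1}, outside an event of $\bar\PP$-probability $Ce^{-cs}$, we have $I\le s+1$ and $v_i-u_i\le s$ for all $i<I$. If the conclusion of Lemma~\ref{lem:reg} also holds, then $u_1\le CN$ and, inductively, $u_{i+1}\le u_i+(M_1+2)s\le N^2$ for $i<I$. Therefore
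\[
\bar\PP\big(\sigma(x)-T(x)>C\sqrt N\big)\le Ce^{-cN^{1/8}}\qquad\text{for all }N\ge|x|,
\]
which gives the moment bound.
\end{proof}

The restarted process stays below the original one. Hence, under $\bar\PP$,
\begin{equation}\label{eq:sub}
T(x+y)\le\sigma(x)+T'(y),
\end{equation}
where $T'(y)$ is independent of $\sigma(x)$ and distributed as $T(y)$.

\section{Proofs of the main theorems}\label{sec:proofs}

\subsection{Hidden attractive systems}\label{sec:general}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
By Lemma~\ref{lem:inter}, it is enough to treat an attractive system. The bound on $\tau$ is \eqref{eq:E1}, and every $\zeta\in\cC$ survives with probability at least $\vartheta$.

\emph{The norm.} Put $m(x)=\bar\EE T(x)$. From \eqref{eq:moment}, \eqref{eq:sub} and Lemma~\ref{lem:renew},
\begin{align*}
m(x+y)&\le m(x)+m(y)+C|x|^{1/2},\\
\bar\EE\,T(2x)^2&\le2\,\bar\EE\,T(x)^2+2m(x)^2+C|x|^{3/2}.
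\end{align*}
Fix $x\in\Z^d$. Let $m_k$, $a_k$ and $V_k$ be the mean, second moment and variance of $2^{-k}T(2^kx)$. The two inequalities give
\[
m_{k+1}\le m_k+C_x2^{-k/2},\qquad a_{k+1}\le a_k-\tfrac12V_k+C_x2^{-k/2}.
\]
So $m_k$ converges to a limit $\mu(x)$, which satisfies
\begin{equation}\label{eq:usc}
\mu(x)\le2^{-k}m(2^kx)+C_x2^{-k/2},
\end{equation}
and $\sum_kV_k<\infty$. It follows that $2^{-k}T(2^kx)\to\mu(x)$, $\bar\PP$-almost surely.

The function $\mu$ is subadditive, is invariant under the symmetries of the lattice, and satisfies $\mu(2x)=2\mu(x)$. For $1\le j\le2^k$ we have both $\mu(jx)\le j\mu(x)$ and $2^k\mu(x)\le\mu(jx)+(2^k-j)\mu(x)$. Hence $\mu(jx)=j\mu(x)$. Lemma~\ref{lem:local} and \eqref{eq:moment} give $c|x|\le\mu(x)\le C|x|$. Thus $\mu$ extends to a norm on $\R^d$. Let $U$ be its unit ball.

\emph{The shape from $\seed0$.} By Lemma~\ref{lem:reg} and Borel--Cantelli, $\bar\PP$-almost surely, for all large $N$ and all $x,y\in B_N$, we have $T(x)\le N^2$ and
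\[
|T(x)-T(y)|\le M_1|x-y|+(M_1+2)N^{1/4}.
\]
Fix an integer $J$. For large $y$, choose $k$ with $J2^k\le|y|<J2^{k+1}$, and then $x\in B_{2J}$ with $|y-2^kx|\le2^k$. Only finitely many $x$ occur, so taking $N=J2^{k+1}$ gives
\[
|T(y)-\mu(y)|\le o(|y|)+C|y|/J .
\]
Since $J$ is arbitrary, $T(y)/\mu(y)\to1$ as $|y|\to\infty$. All hitting times are finite, so the two inclusions for $H_t$ follow.

Next let $t$ be large and $y\in(1-\epsilon)tU\cap\Z^d$, so that $T(y)\le(1-\epsilon/2)t$. Apply Lemma~\ref{lem:reg} with $x=y$, $u=T(y)$ and $N$ of order $t$. The site $y$ is occupied at some time of $[t,t+2s]$, where $s=N^{1/4}$. By Lemma~\ref{lem:local} and Borel--Cantelli, for large $N$ no chain of length $\lceil M_0(2s+1)\rceil$ ends in $B_N$ during an interval $[k,k+2s+1]$ with $k\le N^2$ an integer. So $A_t$ has a point within distance $O(t^{1/4})$ of $y$.

\emph{Other initial configurations.} Let $\zeta\in\cC$. On survival, by Lemma~\ref{lem:renew}, the process dominates a process with law $\bar\PP$ started at the finite time $\sigma(0)$. This gives the inner inclusion and the statement about $A_t$.

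The outer inclusion holds almost surely from $\seed0$, since it is trivial on extinction. From $\seed0$, the configuration at time $1$ dominates $\seed{B_\rho}$ with positive probability. By the Markov property, the outer inclusion therefore holds almost surely from $\seed{B_\rho}$, for every $\rho$. It then holds from every $\zeta^{(\rho)}$, and by Lemma~\ref{lem:back} from $\zeta$.
\end{proof}

\begin{lem}\label{lem:open}
Among attractive systems on a given ordered set $\Sigma$, survival is an open condition on the rates. On this open set, $\mu(x)$ is upper semicontinuous for each $x\in\Z^d$.
\end{lem}
\begin{proof}
Openness follows from Propositions~\ref{prop:block} and~\ref{prop:growth}. The constants of Proposition~\ref{prop:growth} are locally uniform, and hence so is $C_x$ in \eqref{eq:usc}. It remains to check that $m(y)=\vartheta^{-1}\EE_{\seed0}[T(y);\tau=\infty]$ is continuous. By \eqref{eq:E1} and \eqref{eq:E2}, the quantities $\PP_{\seed0}(\tau>s)$ and $\EE_{\seed0}[T(y)\wedge s;\tau>s]$ converge locally uniformly, as $s\to\infty$, to $\vartheta$ and $\vartheta m(y)$. For fixed $s$ they are continuous in the rates, by Lemma~\ref{lem:local}.
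\end{proof}

\subsection{The three models}

\paragraph{}Theorems~\ref{thm:IS} and~\ref{thm:SIRS}, and the existence of $U_\SP$, follow from Theorem~\ref{thm:general} and the table \eqref{eq:table}.

To compare shapes we use two observations. Multiplying all rates by $\omega$ multiplies the shape by $\omega$. Also, the configuration with a $1$ at the origin and $-1$ elsewhere corresponds to $\seed0$ in every version given by Lemma~\ref{lem:three}. So if versions of two models satisfy the hypothesis of Lemma~\ref{lem:mono}, then survival of the first implies survival of the second, and their shapes are nested.

\begin{proof}[Proof of Theorem~\ref{thm:param}]
By \eqref{eq:order3}, the first line of \eqref{eq:table} is increasing in $\lambda$ and $p$ in the sense of Lemma~\ref{lem:mono}. The law $\Lambda(a,\cdot)$ is stochastically increasing in $p$. This proves item 1 and the first part of item 3.

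The rates of the version are continuous in $(\lambda,p)$, so Lemma~\ref{lem:open} gives openness. At $p=1$, and without initially blocked sites, IS is the contact process, which survives for $\lambda>\lambda_c$. Together with item 1, this proves item 2.

For strict monotonicity we may assume that $\lambda'=\lambda$ and $p<p'<1$. Apply Lemma~\ref{lem:three} to IS with parameters $(\lambda,p')$, taking $\kappa\in(1-p',1-p)$ so close to $1-p'$ that
\[
h(n)=\kappa-\lambda n\,\frac{\kappa-(1-p')}{1-\kappa}\in[0,\kappa]\qquad\text{for all }n\le2d .
\]
This version need not be attractive. Its rates are $\lambda p'n/(1-\kappa)$ for $\sO\to1$ and $1-\kappa$ for $\sB\to\sO$. Its jumps to $\sB$ have rate at most $\kappa$, and it leaves state $1$ at rate $1$. Put
\[
\omega=\min\Big\{\frac{1-\kappa}{p},\ \frac{p'}{1-\kappa}\Big\}>1 .
\]
By \eqref{eq:order3}, this version dominates the first line of \eqref{eq:table} with all rates multiplied by $\omega$. Hence $\omega U_\IS(\lambda,p)\subset U_\IS(\lambda,p')$.
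\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:SP}]
The second line of \eqref{eq:table} is increasing in $p$, and the third line is dominated by the first. This completes item 1.

For item 2 we use the usual construction of Spont. Each site has healing marks, at rate $1$, which make it empty. It has blocking marks, at rate $2d\lambda(1-p)$, which block it if it is empty. Birth arrows occur at rate $\lambda p$ on each oriented edge.

\emph{Spont is slow when $\lambda(1-p)=4$.} Start from $\seed0$. Until it is first occupied, each site other than the origin follows a chain on $\{-1,0\}$ driven by its own healing and blocking marks. These chains are independent. Each is in state $0$ at any fixed time with probability at most $1/(1+8d)$.

Along a self-avoiding path $0=x_0,\dots,x_k$, let $t_0=0$, and let $t_i$ be the first time from $t_{i-1}$ onwards at which the chain of $x_i$ is in state $0$. Then
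\[
\EE\big[e^{-8d(t_i-t_{i-1})}\mid t_0,\dots,t_{i-1}\big]\le\frac2{1+8d}\le\frac1{4d}.
\]
So the probability that some such path of length $k$ has $t_k\le k/(16d)$ is at most $(e^{1/2}/2)^k$. Tracing back first occupations, every visited site $y$ is the end of such a path with $t_k\le T(y)$. By Borel--Cantelli, if the process survives then
\[
U_\SP(\lambda,p)\subset\{x:|x|_1\le16d\}.
\]

\emph{It survives when $\lambda(1-p)=4$ and $p$ is close to $1$.} Consider the sites $-2,\dots,3$ of a coordinate axis during a time interval $[0,S]$. Their healing and blocking marks cut this interval into gaps. Call the block good if:
\begin{itemize}
\item a healing mark at $2$ is followed by one at $3$, and a healing mark at $-1$ is followed by one at $-2$;
\item every gap contains successive arrows leading from $-2$ to $3$, and then back to $-2$.
\end{itemize}
The blocking rate is fixed at $8d$. So the block is good with probability as close to $1$ as we wish, if first $S$ and then $\lambda p$ is taken large.

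Suppose that the block is good and that $0$ and $1$ are occupied at time $0$. In each gap, the arrows fill every run of unblocked sites that contains an occupied site. A healed site in an occupied run of length at least two is therefore refilled before the next mark. The run containing $\{0,1\}$ never shrinks from the end of one gap to the end of the next, and it covers all six sites at time $S$. In particular, both translates $\{0,1\}\pm2$ are occupied. Comparison with oriented percolation, through \cite{LSS97}, gives survival.

\emph{Conclusion.} At $p=1$, and without initially blocked sites, Spont is the contact process. For $\lambda\ge\lambda_0>\lambda_c$, the contact process with parameter $\lambda$ dominates the one with parameter $\lambda_0$ run at speed $\lambda/\lambda_0$. So we can choose $\lambda_1$ such that $\mu(e_1)\le1/(32dV)$ at $(\lambda_1,1)$, where $e_1$ is the first coordinate vector.

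By Lemma~\ref{lem:open}, for $p$ close to $1$ Spont survives at $(\lambda_1,p)$ with $\mu(e_1)\le1/(16dV)$. By symmetry and convexity, $U_\SP(\lambda_1,p)$ then contains $\{x:|x|_1\le16dV\}$. Take $p<1$ so close to $1$ that $\lambda_2=4/(1-p)$ exceeds $\lambda_1$ and Spont also survives at $(\lambda_2,p)$. Then
\[
V\,U_\SP(\lambda_2,p)\subset U_\SP(\lambda_1,p)\subset U_\IS(\lambda_1,p)\subset U_\IS(\lambda_2,p).\qedhere
\]
\end{proof}

\section{Open questions}\label{sec:open}

\begin{itemize}
\item Does SIRS have an asymptotic shape when $2d\lambda>(\sqrt\gamma-1)^2$? A new idea is needed, because no attractive version exists there. To see this, suppose one did. Let $Q$ be a convex combination of $Q_0$ and $Q_{2d}$, with infection rate $\ell$, and let $\hat Q$ be the same combination of $\hat Q_0$ and $\hat Q_{2d}$. The law $\Lambda(0,\cdot)$ is stationary for $\hat Q_0$, and $\hat Q_0\preceq\hat Q\preceq\hat Q$. So $\Lambda(0,\cdot)e^{t\hat Q}$ is stochastically increasing in $t$, and $t\mapsto e^{tQ}(0,1)$ is non-decreasing. But for $(\sqrt\gamma-1)^2<\ell<(\sqrt\gamma+1)^2$ the non-zero eigenvalues of $Q$ are not real, and this function oscillates.

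\item Our method does not apply when occupied neighbours increase the death rate. In particular, it says nothing about the shape of the FA-1f model for $d\ge2$, whose one-dimensional front is studied in~\cite{BDT19}.

\item Theorem~\ref{thm:SP} shows that Spont can be much slower than IS. We have not proved that the inclusion $U_\SP\subset U_\IS$ is strict for all $p<1$, that the two survival phases differ, or that $U_\IS$ is strictly increasing in $\lambda$. We expect all three to hold.

\item Is there a central limit theorem or another fluctuation result for the front when $d\ge2$? By Lemma~\ref{lem:inter}, for our three models this is now a question about an attractive system.
\end{itemize}

\begin{thebibliography}{MSTV26}\raggedright
\bibitem[AD25]{AD25} I.~Alvarenga and A.~Deshayes. The rightmost particle of the contact process on dynamic random environments. arXiv:2510.20598, 2025.
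\bibitem[BGS98]{BGS98} J.~van den Berg, G.~Grimmett and R.~Schinazi. Dependent random graphs and spatial epidemics. \emph{Ann. Appl. Probab.} 8 (1998), 317--336.
\bibitem[BG90]{BG90} C.~Bezuidenhout and G.~Grimmett. The critical contact process dies out. \emph{Ann. Probab.} 18 (1990), 1462--1482.
\bibitem[BC\v{C}26]{BCC26} M.~Birkner, A.~Callegaro and J.~\v{C}ern\'y. Linear spreading speed in non-monotone population models. arXiv:2607.08914, 2026.
\bibitem[BDT19]{BDT19} O.~Blondel, A.~Deshayes and C.~Toninelli. Front evolution of the Fredrickson--Andersen one spin facilitated model. \emph{Electron. J. Probab.} 24 (2019), paper 1.
\bibitem[CD88]{CD88} J.~T.~Cox and R.~Durrett. Limit theorems for the spread of epidemics and forest fires. \emph{Stochastic Process. Appl.} 30 (1988), 171--191.
\bibitem[Des14]{Des14} A.~Deshayes. The contact process with aging. \emph{ALEA} 11 (2014), 845--883.
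\bibitem[DS]{DS} A.~Deshayes and P.~Siest. An asymptotic shape theorem for additive random linear growth models. arXiv:1505.05000.
\bibitem[Dur84]{Dur84} R.~Durrett. Oriented percolation in two dimensions. \emph{Ann. Probab.} 12 (1984), 999--1040.
\bibitem[DG82]{DG82} R.~Durrett and D.~Griffeath. Contact processes in several dimensions. \emph{Z. Wahrsch. Verw. Gebiete} 59 (1982), 535--552.
\bibitem[DN91]{DN91} R.~Durrett and C.~Neuhauser. Epidemics with recovery in $D=2$. \emph{Ann. Appl. Probab.} 1 (1991), 189--206.
\bibitem[GM12]{GM12} O.~Garet and R.~Marchand. Asymptotic shape for the contact process in random environment. \emph{Ann. Appl. Probab.} 22 (2012), 1362--1410.
\bibitem[GM14]{GM14} O.~Garet and R.~Marchand. Growth of a population of bacteria in a dynamical hostile environment. \emph{Adv. in Appl. Probab.} 46 (2014), 661--686.
\bibitem[Ham74]{Ham74} J.~M.~Hammersley. Postulates for subadditive processes. \emph{Ann. Probab.} 2 (1974), 652--680.
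\bibitem[Har74]{Har74} T.~E.~Harris. Contact interactions on a lattice. \emph{Ann. Probab.} 2 (1974), 969--988.
\bibitem[KS08]{KS08} H.~Kesten and V.~Sidoravicius. A shape theorem for the spread of an infection. \emph{Ann. of Math.} 167 (2008), 701--766.
\bibitem[LP17]{LP17} G.~Last and M.~Penrose. \emph{Lectures on the Poisson Process}. Cambridge University Press, 2017.
\bibitem[Lig99]{Lig99} T.~M.~Liggett. \emph{Stochastic Interacting Systems: Contact, Voter and Exclusion Processes}. Springer, 1999.
\bibitem[LSS97]{LSS97} T.~M.~Liggett, R.~H.~Schonmann and A.~M.~Stacey. Domination by product measures. \emph{Ann. Probab.} 25 (1997), 71--95.
\bibitem[MSTV26]{MSTV26} T.~Mountford, R.~Santos, C.~Terra and M.~E.~Vares. The contact process with temporary immunity on $\Z$. arXiv:2611.19114, 2026.
\bibitem[RS25]{RS25} M.~Reitmeier and M.~Seiler. Shape theorem for the contact process in a dynamical random environment. arXiv:2508.16330, 2025.
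\bibitem[Rem08]{Rem08} D.~Remenik. The contact process in a dynamic random environment. \emph{Ann. Appl. Probab.} 18 (2008), 2392--2420.
\bibitem[RP81]{RP81} L.~C.~G.~Rogers and J.~W.~Pitman. Markov functions. \emph{Ann. Probab.} 9 (1981), 573--582.
\bibitem[SW08]{SW08} J.~E.~Steif and M.~Warfheimer. The critical contact process in a randomly evolving environment dies out. \emph{ALEA} 4 (2008), 337--357.
\bibitem[SL97]{SL97} A.~Sudbury and P.~Lloyd. Quantum operators in classical probability theory. IV. Quasi-duality and thinnings of interacting particle systems. \emph{Ann. Probab.} 25 (1997), 96--114.
\bibitem[Vel24]{Vel24} S.~Velasco. Extinction and survival in inherited sterility. arXiv:2404.11963, 2024.
\end{thebibliography}

\end{document}
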